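\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\En}{\mathcal{E}}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\centerline{{\bf Lusin-type approximation of Sobolev functions}}
\centerline{{\bf without the chain rule}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\vskip .1in
We prove that every function $f$ of independent random variables coincides, outside an event of probability at most $C\lambda^{-1}\Ex|\nabla f|$, with a function $g$ such that $|\nabla g|\le\lambda$ almost surely. Here $|\nabla f|^2$ is the Efron--Stein sum of squared differences and $C$ is universal. The same holds for Poisson spaces, for random transpositions, and for $W^{1,1}$ and $BV$ functions on the Wiener space. With an additional logarithm, the estimate holds under the Bakry--\'Emery curvature condition alone, whether or not the generator is local.

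AMS Subject Classification: 60H07, 46E35, 60E15, 47D07

Keywords: Lusin-type approximation, product space, Poisson space, Bakry--\'Emery curvature, variational inequality

\section{Introduction}

Let $L$ be a symmetric Markov generator on a probability space $(X,\mu)$ and let
$|\nabla f|^2=\frac12L(f^2)-fLf$.
We call a function $g$ $\lambda$-Lipschitz if $|\nabla g|\le\lambda$ almost everywhere. The endpoint form of the Lusin approximation problem is to find, for given $f$ and $\lambda$, a $\lambda$-Lipschitz function $g$ with
\begin{equation}\label{eq:lusin}
\mu(f\neq g)\le\frac{C}{\lambda}\int|\nabla f|\,d\mu .
\end{equation}
The Euclidean theory goes back to F.C. Liu \cite{Liu}. It uses the Hardy--Littlewood maximal function, and its constants depend on the dimension. L. Ambrosio, E. Bru\`e and D. Trevisan \cite{ABT} obtained dimension-free approximations on Gaussian and $RCD(K,\infty)$ spaces when $|\nabla f|\in L^p$, $p>1$. A. Shaposhnikov \cite{Sh} reached $|\nabla f|\in L\log L$ on Gaussian spaces by averaging the semigroup in time. Both papers leave open the classes $W^{1,1}$ and $BV$. Both first prove a two-point inequality
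$$
|f(x)-f(y)|\le d(x,y)\bigl(M(x)+M(y)\bigr),
$$
after which $f$ can be extended from a sublevel set of $M$.

This scheme is not available for nonlocal generators. The basic example is a product $\mu=\bigotimes_i\mu_i$ with the generator that resamples the coordinates. Here
\begin{equation}\label{eq:ES}
|\nabla f|^2(x)=\frac12\sum_i\int\bigl(f(x^{i,z})-f(x)\bigr)^2\,\mu_i(dz),
\end{equation}
where $x^{i,z}$ is $x$ with the $i$th coordinate replaced by $z$. On the cube $\{-1,1\}^n$, prescribe the value $1$ at a point $y$ and the value $0$ at its neighbours. Any two of these values are interpolated by a $\frac12$-Lipschitz function, but every function taking all of them has $|\nabla g|(y)=\sqrt n/2$. Thus a bound on \eqref{eq:ES} cannot be tested on pairs of points. Extension with respect to a Hamming metric, as used in concentration theory (see R. Combes \cite{Co}), bounds each difference separately and does not retain a bound on the sum of their squares.

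We show that \eqref{eq:lusin} nevertheless holds for the gradient \eqref{eq:ES} on every finite or countable product of probability spaces, with a universal constant. This is a case of Theorem \ref{th:main}, which also covers Poisson spaces, conjugation-invariant random walks and the Wiener space. The last example answers the question of \cite{ABT}, \cite{Sh}. It is the easy case of the theorem, and most of the work below is needed because of the jumps. Under the Bakry--\'Emery condition alone we obtain nonlocal counterparts of the $L^p$ and $L\log L$ results of \cite{ABT}, \cite{Sh}.

The proof uses two projections onto convex sets. The first replaces $f$, outside a small set, by a function of finite energy. For it we enlarge the Lipschitz ball by allowing each difference $f(y)-f(x)$ to be shared between $x$ and $y$. The second is a projection onto the true Lipschitz ball in the seminorm $\|(-L)^{1/4}\cdot\|_2$. It may change the function everywhere. However, a pointwise estimate for the Poisson semigroup shows that $\sqrt{-L}$ of the error is small in $L^1$, and this allows us to remove the error by iteration.

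Several ingredients come from earlier work. The time averages are those of \cite{Sh}. Testing a variational inequality by a smoothing operator that preserves the constraint is an idea of H. Brezis and G. Stampacchia \cite{BS}. Lemma \ref{le:obstacle} is a signed version of the obstacle decomposition by which Y. Ouyang, D. Spector and C. Stockdale \cite{OSS} proved the dimension-free weak type bound for the Riesz transform; see \cite{GM} for the Gaussian transform. The sharing of differences is modelled on the row and column decompositions of F. Lust-Piquard \cite{LuP}. Our intertwining hypothesis is of the kind used in \cite{CM}, and the iteration follows the pattern of correction theorems such as \cite{Ki}. We neither use nor settle the weak type $(1,1)$ bound for the Ornstein--Uhlenbeck maximal operator, for which see \cite{WYZZZ}.

Section 2 collects the semigroup estimates. In Section 3 we study the projection onto the Lipschitz ball and deduce a Meyer-type inequality. The approximation theorems are proved in Section 4.

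\section{Abstract semigroup estimates}

Let $\{P_t\}$ be a strongly continuous symmetric Markov semigroup on $L^2(\mu)$ with $P_t1=1$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$ and set
$$
D:=D(\sqrt{-L}),\quad \En(f,g):=\langle\sqrt{-L}f,\sqrt{-L}g\rangle,\quad \En(f):=\En(f,f).
$$
The form $\Fn$ is defined in the same way with $(-L)^{1/4}$ in place of $\sqrt{-L}$. The letter $C$ denotes universal constants. Three assumptions are in force throughout.

First, $\En$ admits a carr\'e du champ. This is a continuous symmetric nonnegative bilinear map $\Gamma\colon D\times D\to L^1$ such that, with $\Gamma(f):=\Gamma(f,f)$,
\begin{equation}\label{eq:cdc}
2\int\varphi\,\Gamma(f)\,d\mu=2\En(f,f\varphi)-\En(f^2,\varphi),\quad f,\varphi\in D\cap L^\infty .
\end{equation}
We put $|\nabla f|:=\Gamma(f)^{1/2}$. Then $\int\Gamma(f,g)\,d\mu=\En(f,g)$, the Cauchy--Schwarz and triangle inequalities hold almost everywhere, and $|\nabla\chi(f)|\le|\nabla f|$ for every $1$-Lipschitz $\chi\colon\mathbb R\to\mathbb R$ (see \cite[Chapter I]{BH}).

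Second, $L$ has a spectral gap, that is, $\En(f)$ dominates a positive multiple of the variance of $f$. This serves only to obtain minimizers and limits, and no constant below depends on the gap.

Third, the Bakry--\'Emery condition holds:
\begin{equation}\label{eq:BE}
\Gamma(P_tf)\le P_t\Gamma(f),\quad f\in D,\ t>0 .
\end{equation}
The following consequence of it is classical, see \cite{BGL}.

\begin{lemma}\label{le:var}
For $f\in L^\infty$ and $t>0$
$$
2t\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2 .
$$
If in addition $f\in D$, the right-hand side is at most $2tP_t\Gamma(f)$. If $0\le f\le1$, then $\Gamma(P_tf)\le1/(8t)$.
\end{lemma}
\begin{proof}
Differentiating $\int(P_{t-s}f)^2P_s\varphi\,d\mu$ in $s$ for bounded $\varphi$ and using \eqref{eq:cdc}, we get
$$
P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma(P_{t-s}f)\,ds .
$$
By \eqref{eq:BE} the integrand is at least $\Gamma(P_tf)$, and for $f\in D$ it is at most $P_t\Gamma(f)$. If $0\le f\le 1$, the left-hand side is at most $P_tf-(P_tf)^2\le1/4$.
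\end{proof}

We shall use two time averages and the Poisson semigroup:
$$
M_T:=\frac1T\int_0^TP_r\,dr,\qquad A_T:=\frac1T\int_T^{2T}P_r\,dr,
$$
$$
Q_t:=e^{-t\sqrt{-L}}=\int_0^\infty q_t(r)P_r\,dr,\qquad
q_t(r):=\frac{t\,e^{-t^2/4r}}{2\sqrt\pi\,r^{3/2}} .
$$
Since $\Gamma$ is convex, \eqref{eq:BE} also holds with $Q_t$ in place of $P_t$. Set $Mv:=\sup_TM_Tv$, the supremum being over rational $T>0$. We recall the Hopf--Dunford--Schwartz inequality \cite[Chapter VIII]{DS}.

\begin{proposition}\label{pr:hopf}
For nonnegative $v\in L^1$ and $a>0$ one has $\mu(Mv>a)\le\|v\|_1/a$.
\end{proposition}

The next estimate replaces the cut-off functions of the local theory. In Section 3 the function $w$ will measure the room left in a gradient constraint.

\begin{theorem}\label{th:pointwise}
Let $0\le w\le1$ and $G:=\{M(1-w)\le1/4\}$. If $|\varphi|\le\one_G$, then for every $t>0$
$$
t\,|\nabla P_{t^2}\varphi|\le140\,Q_tw\quad\text{a.e.}
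$$
\end{theorem}
\begin{proof}
Put $s:=t^2$ and $\rho:=P_s\one_G$. Lemma \ref{le:var} gives $t|\nabla P_s\varphi|\le\sqrt{\rho/2}$, so it is enough to prove that
\begin{equation}\label{eq:rho}
\sqrt\rho\le192\,Q_tw .
\end{equation}
For rational $T>s$ let $v_T:=A_Tw$. On $G$ we have
$$
1-v_T\le2M_{2T}(1-w)\le1/2 .
$$
By Lemma \ref{le:var} and convexity, $\Gamma(v_T)\le1/(8T)$, and therefore
$$
P_s(v_T^2)-(P_sv_T)^2\le\frac{s}{4T}.
$$
For rational $a\le1/2$ apply $P_s$ to the inequality $(1/2-a)^2\one_G\le(v_T-a)^2$. This gives
\begin{equation}\label{eq:cheb}
(1/2-a)^2\rho\le\frac s{4T}+(P_sv_T-a)^2 .
\end{equation}
The interval $[T+s,2T+s]$ lies in $[s,3T]$, where $q_t\ge t/(24T^{3/2})$. Hence
\begin{equation}\label{eq:sub}
Q_tw\ge\frac{t}{24\,T^{3/2}}\int_{T+s}^{2T+s}P_rw\,dr=\frac{t}{24\sqrt T}\,P_sv_T .
\end{equation}
Fix a point $x$ with $0<\rho(x)\le1$ at which \eqref{eq:cheb} and \eqref{eq:sub} hold for all such $a$ and $T$. Take a rational $T>4s/\rho(x)$. If $P_sv_T(x)<1/4$, then letting $a\to P_sv_T(x)$ in \eqref{eq:cheb} gives $\rho(x)/16\le s/(4T)$, contrary to the choice of $T$. So $P_sv_T(x)\ge1/4$, and \eqref{eq:sub} yields $Q_tw(x)\ge t/(96\sqrt T)$. Letting $T\downarrow4s/\rho(x)$ proves \eqref{eq:rho}.
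\end{proof}

Below we use the notation $\Psi_\lambda(a):=\min(a^2,\lambda|a|)$ and the elementary inequality
\begin{equation}\label{eq:young}
|ab|\le\Psi_\lambda(a)+b^2/2\quad\text{whenever }|b|\le\lambda .
\end{equation}

\begin{lemma}\label{le:obstacle}
For $f\in D$ and $\delta>0$ there is $f'\in D$ such that
$$
\delta^2\mu(f\ne f')\le\En(f')\le2\int\Psi_\delta(\sqrt{-L}f)\,d\mu .
$$
\end{lemma}
\begin{proof}
Let $h:=\sqrt{-L}f$, so that $\int h\,d\mu=0$. The convex continuous functional
$$
\tfrac12\Fn(u)-\langle h,u\rangle+\delta\|u\|_1
$$
is coercive on $D((-L)^{1/4})$ because of the spectral gap. Let $u$ be a minimizer. Comparing $u$ with $u+sv$ as $s\to0$, we find that $|\langle h,v\rangle-\Fn(u,v)|\le\delta\|v\|_1$ for all $v$. Hence there is a function $\beta$ with $|\beta|\le\delta$ such that $\Fn(u,v)=\langle h-\beta,v\rangle$ for all $v$. This means that $u\in D$ and $\sqrt{-L}u=h-\beta$. Comparing $u$ with $(1+s)u$ gives $\langle\beta,u\rangle=\delta\|u\|_1$. Thus $|\beta|=\delta$ on $\{u\ne0\}$.

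Set $f':=f-u$. Then $\En(f')=\|\beta\|_2^2$, which proves the first inequality. Next,
$$
\langle\beta,u-Q_tu\rangle\ge\delta\|u\|_1-\delta\|Q_tu\|_1\ge0 .
$$
Dividing by $t$ and letting $t\to0$, we obtain $\|\beta\|_2^2\le\langle\beta,h\rangle$. The second inequality now follows from \eqref{eq:young}.
\end{proof}

\section{The Lipschitz ball and a Meyer-type inequality}

Let $K_\lambda:=\{g\in D:\ |\nabla g|\le\lambda\ \text{a.e.}\}$ and $\kappa:=1/280$. Fix $f\in D$ and $\lambda>0$. The functions of mean zero in $K_\lambda$ form a bounded closed convex subset of $D$. Hence $\Fn(f-g)$ attains its minimum over $g\in K_\lambda$. In this section $g$ is a minimizer and
$$
b:=\sqrt{-L}(f-g),\qquad G:=\{M(\Gamma(g))\le\lambda^2/4\}.
$$

\begin{proposition}\label{pr:key}
One has $\lambda^2\mu(X\setminus G)\le4\En(g)$ and
\begin{equation}\label{eq:key}
\En(g)+\kappa\lambda\int_G|b|\,d\mu\le\En(f,g).
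\end{equation}
\end{proposition}
\begin{proof}
The first bound is Proposition \ref{pr:hopf}. Minimality of $g$ gives
\begin{equation}\label{eq:vi}
\langle b,\tilde g-g\rangle\le0,\quad\tilde g\in K_\lambda .
\end{equation}
Let $w:=1-\Gamma(g)/\lambda^2$ and $\varphi:=\one_G\,\mathrm{sign}\,b$. By \eqref{eq:BE} for $Q_t$,
$$
|\nabla Q_tg|\le\lambda\sqrt{1-Q_tw}\le\lambda-\frac\lambda2\,Q_tw .
$$
Together with Theorem \ref{th:pointwise} this shows that
$$
\tilde g:=Q_tg+\kappa\lambda t\,P_{t^2}\varphi\in K_\lambda .
$$
Substitute $\tilde g$ in \eqref{eq:vi}, divide by $t$ and let $t\to0$. The result is
$$
\kappa\lambda\langle b,\varphi\rangle\le\langle b,\sqrt{-L}g\rangle=\En(f,g)-\En(g),
$$
which is \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{co:error}
With $N:=|\nabla f|+|\sqrt{-L}f|$ and $C_1:=282$ one has
\begin{equation}\label{eq:L1}
\|\sqrt{-L}(f-g)\|_1\le\frac{C_1}{\lambda}\,\En(f),
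\end{equation}
\begin{equation}\label{eq:tail}
\En(f-g)\le2\int_{\{N>\kappa\lambda\}}N^2\,d\mu .
\end{equation}
\end{corollary}
\begin{proof}
Since $\En(g)\le\En(f,g)$, each of the quantities $\En(g)$, $\En(f,g)$ and $\|b\|_2^2=\En(f-g)$ is at most $\En(f)$. Hence
$$
\|b\|_1\le\int_G|b|\,d\mu+\mu(X\setminus G)^{1/2}\|b\|_2\le\frac{280+2}{\lambda}\,\En(f).
$$

Let $R$ be the integral in \eqref{eq:tail}. We can rewrite \eqref{eq:key} as
$$
\|b\|_2^2+\kappa\lambda\int_G|b|\,d\mu\le\langle b,\sqrt{-L}f\rangle .
$$
The right-hand side is at most $\sqrt R\,\|b\|_2+\kappa\lambda\|b\|_1$. Therefore
$$
\|b\|_2\le\sqrt R+\kappa\lambda\,\mu(X\setminus G)^{1/2}.
$$
Further, $\Gamma(g)/\lambda^2\le\frac19+\one_{\{|\nabla g|>\lambda/3\}}$. Where $|\nabla g|>\lambda/3$, one of $|\nabla f|$ and $|\nabla(f-g)|$ exceeds $\lambda/6$. So Proposition \ref{pr:hopf} gives
$$
\mu(X\setminus G)\le8\,\mu(|\nabla g|>\lambda/3)\le288\,\lambda^{-2}\bigl(R+\|b\|_2^2\bigr).
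$$
Thus $\|b\|_2\le\sqrt R+17\kappa(\sqrt R+\|b\|_2)$, and \eqref{eq:tail} follows.
\end{proof}

Proposition \ref{pr:key} also yields a substitute for the Meyer inequalities used in \cite{ABT}, \cite{Sh}.

\begin{theorem}\label{th:meyer}
For $f\in D$ and $\lambda>0$
$$
\lambda^2\mu\bigl(|\sqrt{-L}f|>\lambda\bigr)\le C\int\Psi_\lambda(|\nabla f|)\,d\mu .
$$
\end{theorem}
\begin{proof}
By \eqref{eq:key} and \eqref{eq:young},
$$
\tfrac12\En(g)+\kappa\lambda\int_G|b|\,d\mu\le\int\Psi_\lambda(|\nabla f|)\,d\mu .
$$
The set $\{|\sqrt{-L}f|>\lambda\}$ is covered by $X\setminus G$, $\{|\sqrt{-L}g|>\lambda/2\}$ and $G\cap\{|b|>\lambda/2\}$. Each of the first two has measure at most $4\En(g)/\lambda^2$. The third has measure at most $2\lambda^{-1}\int_G|b|\,d\mu$.
\end{proof}

\section{Main results}

\subsection{Functions of finite energy}

In this subsection only the three assumptions of Section 2 are used. The results apply, for example, to every finite irreducible reversible Markov chain with nonnegative Bakry--\'Emery curvature.

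\begin{theorem}\label{th:L2}
For $f\in D$ and $\lambda>0$ there is $g\in K_\lambda$ with
$$
\mu(f\ne g)\le C\lambda^{-2}\En(f).
$$
\end{theorem}
\begin{proof}
Put $f_0:=f$, $\lambda_k:=2^{-k-1}\lambda$ and $\delta_k:=\lambda_k/(16C_1)$. Given $f_k\in D$, use \eqref{eq:L1} to choose $g_k\in K_{\lambda_k}$ with
$$
\|\sqrt{-L}(f_k-g_k)\|_1\le C_1\En(f_k)/\lambda_k .
$$
Apply Lemma \ref{le:obstacle} to $f_k-g_k$ and $\delta_k$. It gives $f_{k+1}\in D$ such that the set $B_k:=\{f_k-g_k\ne f_{k+1}\}$ satisfies
$$
\delta_k^2\,\mu(B_k)\le\En(f_{k+1})\le\En(f_k)/8 .
$$
After moving a constant from $f_{k+1}$ to $g_k$, we may assume that $f_{k+1}$ has mean zero. Then $\En(f_k)\le8^{-k}\En(f)$ and $f_k\to0$ in $L^2$. Moreover,
$$
\sum_{k\ge0}\mu(B_k)\le\frac{256\,C_1^2\,\En(f)}{\lambda^2}\sum_{k\ge0}2^{-k-1}.
$$
Let $S:=X\setminus\bigcup_kB_k$. If $\mu(S)=0$, the required bound holds with $g=0$. Otherwise consider $s_k:=g_0+\dots+g_k\in K_\lambda$. Since $\sum_k\En(g_k)^{1/2}\le\lambda$, the functions $s_k-\int s_k\,d\mu$ converge in $D$. On $S$ we have $s_k=f-f_{k+1}$, so the means of $s_k$ converge as well. Hence $s_k$ converges in $D$ to some $g\in K_\lambda$, and $g=f$ on $S$.
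\end{proof}

\begin{theorem}\label{th:BE}
Let $f\in D$, $\lambda>0$ and $N:=|\nabla f|+|\sqrt{-L}f|$. Each of the following quantities bounds $\mu(f\ne g)$ for a suitable $g\in K_\lambda$:
\begin{gather*}
\frac C\lambda\|\sqrt{-L}f\|_1,\qquad
\frac C\lambda\int|\nabla f|\log\Bigl(e+\frac{|\nabla f|}\lambda\Bigr)d\mu,\\
\frac{C_p}{\lambda^p}\int|\nabla f|^p\,d\mu\quad(1<p<2),\qquad
\frac C{\lambda^2}\int_{\{N>\kappa\lambda/2\}}N^2\,d\mu .
\end{gather*}
Here $C_p$ depends only on $p$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{le:obstacle} with $\delta=\lambda$, and then Theorem \ref{th:L2} to $f'$. We obtain $g\in K_\lambda$ with
\begin{align*}
\lambda^2\mu(f\ne g)&\le C\int\Psi_\lambda(\sqrt{-L}f)\,d\mu\\
&\le2C\int_0^\infty\min(s,\lambda)\,\mu\bigl(|\sqrt{-L}f|>s\bigr)\,ds .
\end{align*}
The first line gives the first bound. In the second line use Theorem \ref{th:meyer} and the identity
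$$
\int_0^\infty\min(s,\lambda)\,\Psi_s(a)\,\frac{ds}{s^2}
=\Psi_\lambda(a)\Bigl(2+\Bigl|\log\frac a\lambda\Bigr|\Bigr),\quad a>0 .
$$
This expression is at most $3\lambda a\log(e+a/\lambda)$, and for $1<p<2$ it is at most $C_p\lambda^{2-p}a^p$. The next two bounds follow. For the last one, take $g_1\in K_{\lambda/2}$ from \eqref{eq:tail}. Apply Theorem \ref{th:L2} to $f-g_1$ to get $g_2\in K_{\lambda/2}$, and put $g:=g_1+g_2$.
\end{proof}

\subsection{Functions of bounded variation}

For a measurable function $f\colon X\to\mathbb R$ let
$$
V(f):=\inf\Bigl\{\liminf_{n\to\infty}\int|\nabla f_n|\,d\mu:\ f_n\in D,\ f_n\to f\ \text{in measure}\Bigr\}.
$$
Truncation does not increase $V$. If $f$ is bounded, the $f_n$ may be taken uniformly bounded, and then they converge in $L^2$.

To remove the logarithm we need the gradient itself and not only its length. Let $E$ be a measurable space of \emph{edges}, with a measurable map $o\colon E\to X$ and a measurable involution $e\mapsto\bar e$. The points $o(e)$ and $o(\bar e)$ are the endpoints of $e$, and they may coincide. Let $\nu_x$ be a $\sigma$-finite kernel concentrated on $\{o=x\}$, such that $\nu:=\int\nu_x\,\mu(dx)$ is invariant under the involution. For $\omega\in L^2(\nu)$ put
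$$
\bar\omega(e):=\omega(\bar e),\qquad|\omega|(x):=\|\omega\|_{L^2(\nu_x)} .
$$
We say that $\{P_t\}$ has an \emph{edge structure} if, for some such data, there are linear operators $\nabla\colon D\to L^2(\nu)$ and $\vec P_t\colon L^2(\nu)\to L^2(\nu)$ with the following properties.
\begin{itemize}
\item[(E1)] $\overline{\nabla f}=-\nabla f$ and $\|\nabla f\|_{L^2(\nu_x)}^2=\Gamma(f)(x)$ a.e.
\item[(E2)] $\nabla f=0$ on almost every edge with both endpoints in $\{f=0\}$.
\item[(E3)] $\nabla P_tf=\vec P_t\nabla f$, \ $\vec P_t\bar\omega=\overline{\vec P_t\omega}$ \ and \ $|\vec P_t\omega|\le P_t|\omega|$.
\end{itemize}
These properties imply \eqref{eq:BE}. By (E1) the operator $\nabla$ is closed and $\En(f,g)=\int\nabla f\,\nabla g\,d\nu$.

Define the enlarged Lipschitz ball by
$$
K^*_\lambda:=\{g\in D:\ \nabla g=\omega-\bar\omega\ \text{for some $\omega$ with}\ |\omega|\le\lambda\ \text{a.e.}\}.
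$$
We say that such a field $\omega$ \emph{represents} $g$. The set $K^*_\lambda$ is convex, and it is invariant under $P_t$ by (E3). It is closed in $L^2(\mu)$, since $\nabla$ is closed and $\{\omega:|\omega|\le\lambda\}$ is weakly compact in $L^2(\nu)$.

\begin{proposition}\label{pr:endpoint}
Assume that $\{P_t\}$ has an edge structure. Let $f$ be bounded with $V(f)<\infty$, and let $g$ be the point of $K^*_\lambda$ nearest to $f$ in $L^2(\mu)$. Then
$$
\En(g)\le2\lambda V(f)\qquad\text{and}\qquad f=g\ \text{ a.e. on }\{|\nabla g|<\lambda\}.
$$
\end{proposition}
\begin{proof}
Put $u:=f-g$, so that
\begin{equation}\label{eq:vi2}
\langle u,\tilde g-g\rangle\le0,\quad\tilde g\in K^*_\lambda .
\end{equation}
Let $\omega$ represent $g$. For $v\in D$, (E1) and (E3) give
$$
\langle v,g-P_tg\rangle=\int_0^t\En(v,P_sg)\,ds
=2\int_0^t\!\!\int\nabla v\,\vec P_s\omega\,d\nu\,ds\le2\lambda t\int|\nabla v|\,d\mu .
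$$
Letting $v$ approximate $f$, we get
$$
\langle u,g-P_tg\rangle+\langle g,g-P_tg\rangle\le2\lambda t\,V(f).
$$
Both terms on the left are nonnegative, the first one by \eqref{eq:vi2}. Dividing the second by $t$ and letting $t\to0$ proves the energy bound. We also have
\begin{equation}\label{eq:Ot}
\langle u,g-P_tg\rangle\le2\lambda t\,V(f).
\end{equation}

For a measurable set $S\subset X$ define $\sigma_S\colon E\to\mathbb R$ by
$$
\sigma_S(e):=\one_S(o(e))\bigl(1-\tfrac12\one_S(o(\bar e))\bigr).
$$
Then $\sigma_S+\bar\sigma_S$ is the indicator of the set of edges with at least one endpoint in $S$. Take $S:=\{|\nabla g|<\lambda\}$ and
$$
\omega':=\sigma_S\nabla g+(1-\sigma_S-\bar\sigma_S)\,\omega .
$$
By (E1) we have $\omega'-\overline{\omega'}=\nabla g$. Also $|\omega'|\le|\nabla g|$ on $S$ and $|\omega'|\le|\omega|$ outside $S$. Thus $\omega'$ represents $g$.

Fix $\eta\in(0,\lambda)$ and a measurable set $B\subset\{|\nabla g|\le\lambda-\eta\}$. Let
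$$
\varphi_t:=(2P_t\one_B-1)_+,\qquad S_t:=\{\varphi_t>0\},\qquad\zeta_t:=\sigma_{S_t}\nabla\varphi_t .
$$
By (E1) and (E2), $\nabla\varphi_t=\zeta_t-\bar\zeta_t$. By Lemma \ref{le:var}, $|\zeta_t|\le t^{-1/2}\one_{S_t}$. Since $|\omega'|\le\lambda-\eta\one_B$, property (E3) gives
$$
|\vec P_t\omega'|\le\lambda-\eta P_t\one_B\le\lambda-\frac\eta2\,\one_{S_t}.
$$
Hence the functions $P_tg\pm\frac\eta2\sqrt t\,\varphi_t$ belong to $K^*_\lambda$, being represented by $\vec P_t\omega'\pm\frac\eta2\sqrt t\,\zeta_t$. Now \eqref{eq:vi2} and \eqref{eq:Ot} yield
$$
\frac\eta2\sqrt t\,|\langle u,\varphi_t\rangle|\le2\lambda t\,V(f).
$$
As $t\to0$ we have $\varphi_t\to\one_B$ in $L^2$, so $\int_Bu\,d\mu=0$. Since $B$ and $\eta$ are arbitrary, $u=0$ a.e. on $\{|\nabla g|<\lambda\}$.
\end{proof}

We can now prove \eqref{eq:lusin}.

\begin{theorem}\label{th:main}
Assume that $\{P_t\}$ has a spectral gap and an edge structure. For every measurable $f$ with $V(f)<\infty$ and every $\lambda>0$ there is $g\in D$ such that
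$$
|\nabla g|\le\lambda\ \text{ a.e.}\qquad\text{and}\qquad\mu(f\ne g)\le\frac{C}{\lambda}\,V(f),
$$
where $C$ is a universal constant.
\end{theorem}
\begin{proof}
Let $f$ be bounded. Proposition \ref{pr:endpoint} and Chebyshev's inequality give $f'\in D$ with
$$
\lambda^2\mu(f\ne f')\le\En(f')\le2\lambda V(f).
$$
Theorem \ref{th:L2} gives $g\in K_\lambda$ with $\mu(f'\ne g)\le C\lambda^{-2}\En(f')$, and the two bounds add up to the required one.

If $V(f)=0$, the displayed inequality shows that all truncations of $f$ are constant, so $f$ is constant. If $V(f)>0$ and $f$ is unbounded, apply the bounded case to a truncation of $f$ at a level $n$ for which $\mu(|f|>n)\le V(f)/\lambda$.
\end{proof}

\subsection{Product, Poisson and Wiener spaces}

Consider the following three settings.

(a) $(X,\mu)$ is a finite or countable product of probability spaces, and $|\nabla f|$ is given by \eqref{eq:ES}.

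(b) $\mu$ is the law of a Poisson process $\xi$ on a Polish space with a nonatomic $\sigma$-finite intensity $\pi$, and
\begin{multline*}
|\nabla f|^2(\xi)=\frac12\int\bigl(f(\xi+\delta_z)-f(\xi)\bigr)^2\pi(dz)\\
+\frac12\sum_{z\in\xi}\bigl(f(\xi-\delta_z)-f(\xi)\bigr)^2 .
\end{multline*}

(c) A finite group acts transitively on $X$, the measure $\mu$ is uniform, and
$$
|\nabla f|^2(x)=\frac12\sum_sc(s)\bigl(f(sx)-f(x)\bigr)^2 .
$$
Here $c\ge0$ is invariant under conjugation and inversion, and its support generates the group. This includes transpositions acting on permutations or on a slice of the cube.

\begin{theorem}\label{th:examples}
In each of the settings {\rm(a), (b), (c)}, for every measurable $f$ and every $\lambda>0$ there is a function $g$ with $|\nabla g|\le\lambda$ a.e. and
$$
\mu(f\ne g)\le\frac C\lambda\int|\nabla f|\,d\mu ,
$$
where $C$ is a universal constant.
\end{theorem}
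\begin{proof}
In each case $\int|\nabla f|^2d\mu$, on its maximal domain in $L^2$, is the Dirichlet form of the semigroup described below, and $|\nabla f|^2$ is its carr\'e du champ. The spectral gap follows from the Efron--Stein inequality in (a), from the Poisson Poincar\'e inequality in (b), and from irreducibility in (c). For the facts used in (b), see \cite[Chapters 4, 18 and 20]{LP}. We always take $\nabla f(e):=f(o(\bar e))-f(o(e))$. Then (E1) and (E2) are immediate, and it remains to describe the edges and $\vec P_t$.

(a) The edges at $x$ are the triples $(x,i,z)$, with $\nu_x=\frac12\sum_i\delta_i\otimes\mu_i$. The involution is $(x,i,z)\mapsto(x^{i,z},i,x_i)$. Let a random set $I$ contain each index independently with probability $1-e^{-t}$, and let $x(t)$ be $x$ with the coordinates in $I$ resampled. Then $P_tf(x)=\Ex f(x(t))$, and we put
$$
\vec P_t\omega(x,i,z):=\Ex\bigl[\one_{\{i\notin I\}}\,\omega(x(t),i,z)\bigr].
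$$

(b) The edges at $\xi$ are the additions $(\xi,+z)$, with measure $\pi/2$, and the deletions $(\xi,-z)$, with measure $\xi/2$. The involution exchanges $(\xi,+z)$ and $(\xi+\delta_z,-z)$. It preserves $\nu$ by the Mecke formula. Let $\xi(t)$ be obtained by retaining each point of $\xi$ independently with probability $e^{-t}$ and adding an independent Poisson process of intensity $(1-e^{-t})\pi$. Then $P_tf(\xi)=\Ex f(\xi(t))$, and we put
\begin{align*}
\vec P_t\omega(\xi,+z)&:=e^{-t}\,\Ex\,\omega(\xi(t),+z),\\
\vec P_t\omega(\xi,-z)&:=\Ex\bigl[\one_{\{z\text{ is retained}\}}\,\omega(\xi(t),-z)\bigr].
\end{align*}

(c) The edges at $x$ are the pairs $(x,s)$, with weights $c(s)/2$. The involution is $(x,s)\mapsto(sx,s^{-1})$. Let $\gamma$ be the position at time $t$ of the random walk on the group with rates $c$, started at the identity. Then $P_tf(x)=\Ex f(\gamma x)$, and we put
$$
\vec P_t\omega(x,s):=\Ex\,\omega(\gamma x,\gamma s\gamma^{-1}).
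$$

In all three cases $\vec P_t$ moves both endpoints of an edge with the same randomness and discards the edge if the coordinate or point in which they differ is erased. This gives the two identities in (E3). The first of them holds pointwise for every bounded measurable $f$. The bound $|\vec P_t\omega|\le P_t|\omega|$ is Minkowski's inequality, combined in (c) with the conjugation invariance of $c$.

Finally, let $f^{(n)}$ be the truncation of $f$ at the level $n$. The functions $P_{t_n}f^{(n)}$ belong to $D$ and converge to $f$ in measure if $t_n\downarrow0$ fast enough. They satisfy $|\nabla P_{t_n}f^{(n)}|\le P_{t_n}|\nabla f|$. So $V(f)\le\int|\nabla f|\,d\mu$, and Theorem \ref{th:main} applies.
\end{proof}

Now let $(\mathcal W,\mathcal H,\mu)$ be a Wiener space and let $\{P_t\}$ be its Ornstein--Uhlenbeck semigroup. By the definition of $W^{1,1}$, we have $V(f)\le\int|\nabla_{\mathcal H}f|\,d\mu$ on this class. For a $BV$ function, $V(f)$ is at most the total variation of its derivative, since the latter is the $L^1$-relaxation of the same integral \cite{AMMP}.

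\begin{corollary}
Let $f$ belong to $W^{1,1}$ or $BV$ on a Wiener space. For every $\lambda>0$ there is a measurable function $g$, Lipschitz along $\mathcal H$ with constant $\lambda$, such that $\mu(f\ne g)\le CV(f)/\lambda$.
\end{corollary}
\begin{proof}
Take as edges the loops $(x,j,\pm)$, $j\in\mathbb N$, each of weight $1/2$, and let the involution change the sign. For an orthonormal basis $(h_j)$ of $\mathcal H$ put $\nabla f(x,j,\pm):=\pm\partial_{h_j}f(x)$, and let $\vec P_t:=e^{-t}P_t$ act in the variable $x$. Property (E2) is the locality of the Sobolev gradient, and (E3) follows from Mehler's formula. So Theorem \ref{th:main} applies. By \cite{ES}, a Sobolev function with $|\nabla_{\mathcal H}g|\le\lambda$ a.e. has a version that is $\lambda$-Lipschitz along $\mathcal H$.
\end{proof}

\begin{remark}
On the Wiener space $K^*_\lambda=K_{2\lambda}$, so Proposition \ref{pr:endpoint} suffices there. On the cube the indicator of a point lies in $K^*_1$, although its gradient at that point is $\sqrt n/2$. Theorem \ref{th:L2} closes this gap. The rate $1/\lambda$ in Theorem \ref{th:main} cannot be improved. Indeed, on the Gaussian line a $\lambda$-Lipschitz function differs from $\one_{(0,\infty)}$ everywhere on at least one of the intervals $(-\frac1{2\lambda},0)$ and $(0,\frac1{2\lambda})$.
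\end{remark}

\begin{remark}
On the cube one has $\|\sqrt{-L}f\|_p\le C_p\|\,|\nabla f|\,\|_p$ for $2\le p<\infty$, see \cite{LuP}. Hence Theorems \ref{th:BE} and \ref{th:examples} give there, for every $1\le p<\infty$, a $\lambda$-Lipschitz function $g$ with $\mu(f\ne g)\le C_p\lambda^{-p}\int|\nabla f|^p\,d\mu$.
\end{remark}

\begin{remark}
We do not know whether \eqref{eq:BE} alone implies \eqref{eq:lusin} for nonlocal generators. We also do not know whether, on the right-hand side of \eqref{eq:lusin}, the differences in \eqref{eq:ES} can be replaced by their positive parts.
\end{remark}

\end{document}
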